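\documentclass[final]{siamltex}
\usepackage{amsmath,amssymb}
\newtheorem{cor}{Corollary}[section]
\newtheorem{example}{Example}
\newtheorem{rem}{Remark}[section]
\newtheorem{algo}{Algorithm}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\h}{^{\rm H}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}

\title{On the quasi-optimal extraction of eigenspaces and invariant pairs from a search subspace}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the eigenvalues inside a disc of a large non-Hermitian matrix, a matrix pencil, or a holomorphic matrix function $T(z)$. Given a search subspace $\cK$ that deviates by $\varepsilon$ from the associated eigenspace, we ask for an approximation from $\cK$ with error $O(\varepsilon)$. The Rayleigh--Ritz theory of Jia and Stewart, and its nonlinear extension by Jia and Liu, need a {\it uniform separation} or {\it uniform positiveness} condition on the projected problem, which may fail however small $\varepsilon$ is. Shao recently removed such conditions for a simple eigenpair by randomization. In this paper, we solve the problem deterministically, for any number of eigenvalues with any Jordan structure. The smallest singular vectors of a block Toeplitz matrix yield the whole invariant pair with error at most $4\kappa\varepsilon$, where $\kappa=\max\|T\|\cdot\max\|T^{-1}\|$ on the boundary circle. The bound holds for every $\cK$, and no dimension enters the constant. A two-sided version gives the product of the left and right deviations. For linear problems, the extraction reduces to a few small QR factorizations, and its error constant is optimal in the worst case up to an absolute factor.
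\end{abstract}

\pagestyle{myheadings}\thispagestyle{plain}
\markboth{}{Quasi-optimal extraction of eigenspaces and invariant pairs}

\section{Introduction}
\setcounter{equation}{0}

Most solvers for a large eigenvalue problem
\begin{equation}\label{nep}
T(\lambda)x=0,\qquad T(z)\in\C^{n\times n},
\end{equation}
build a search subspace $\cK$ of dimension $m\ll n$ and then extract approximations from it \cite{Stewart}. Here $T(z)$ may be $A-zI$, $A-zB$, or a general holomorphic function. With an orthonormal basis $V$ of $\cK$, the Rayleigh--Ritz method solves the projected problem $V\h T(\mu)Vy=0$. The harmonic method \cite{Morgan} changes the test space, and the refined method \cite{Jia97} minimizes $\|T(\mu)Vy\|$ over unit vectors $y$ once $\mu$ is known.

When the wanted eigenvalues are multiple or clustered, the object to compute is their eigenspace $\cX$, the span of their eigenvectors and generalized eigenvectors. For nonlinear $T$ these vectors may be linearly dependent, and one computes an invariant pair $(X,L)$ with ${\rm span}\,X=\cX$ instead \cite{Kressner}. In both cases the quality of $\cK$ is measured by
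$$
\varepsilon=\sin\angle(\cX,\cK)=\|(I-P_{\cK})P_{\cX}\|,
$$
and no subspace of $\cK$ approximates $\cX$ better than this. We call an extraction {\it quasi-optimal} if its error is at most $C\varepsilon$ for all $\cK$, with $C$ depending only on the original problem.

The classical extractions have no such guarantee outside the case of exterior eigenvalues of Hermitian problems. Their analyses \cite{JiaH,JL,JS,JZ,Wu} assume that the projected problem is well behaved, and this does not follow from $\varepsilon\to0$. Stewart \cite[p.~282]{Stewart} noted that the difficulty has no easy answer. Very recently, Shao \cite{Shao} posed it as a formal question and answered it for one {\it simple} eigenpair, with high probability, by using a random test space. For eigenspaces and invariant pairs, the latest results \cite{JL} are still conditional. To our knowledge, no quasi-optimal extraction has been available for them, even for $T(z)=A-zI$. An extraction with $O(\varepsilon)$ errors is also a hypothesis in the convergence theory of iterative contour integral solvers \cite[Assumption 4]{KLRSS}.

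In this paper, we construct a deterministic quasi-optimal extraction for all the eigenvalues in a disc. We replace the vector $x$ by the sequence $(x,\lambda x,\lambda^2x,\ldots)$. The wanted eigenvalues then correspond to the null space of a single Toeplitz operator, whose other singular values are bounded away from zero. Restriction to a subspace cannot decrease singular values, so this gap is inherited by every $\cK$. Our results are the following.
\begin{itemize}
\item The invariant pair is recovered with error at most $4\kappa\varepsilon$, with $\kappa$ defined in \eqref{kappa}, and there is no smallness condition on $\varepsilon$ (Theorem \ref{main}, Corollary \ref{pair} and Remark \ref{choice}).
\item The eigenvalues converge at the rates dictated by $T$ alone, and these rates double if a left subspace is available (Corollary \ref{values} and Theorem \ref{twosided}).
\item For pencils, the work on the small problem is $O(m^3\log\log(1/\varepsilon))$ (Theorem \ref{linear}). No method based on the same data can improve the constants by more than an absolute factor in the worst case (Theorem \ref{lower}).
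\end{itemize}

Throughout, $T(z)=\sum_{l\ge0}T_lz^l$ is holomorphic near the closure of the unit disc $\D$ and nonsingular for $|z|=1$. For a disc with center $\tau$ and radius $r$, replace $T(z)$ by $T(\tau+rz)$. The wanted eigenvalues are those in $\D$, and $k\ge1$ is their total algebraic multiplicity. We put
\begin{equation}\label{kappa}
M=\max_{|z|=1}\|T(z)\|,\qquad \rho=\max_{|z|=1}\|T(z)^{-1}\|,\qquad \kappa=M\rho\ge1 .
\end{equation}
A pair $(X,L)\in\C^{n\times k}\times\C^{k\times k}$ with the spectrum of $L$ in $\D$ is {\it invariant} if $\sum_lT_lXL^l=0$. It is {\it minimal} if $X,XL,\ldots,XL^{k-1}$ have no common nonzero null vector. We write $\|\cdot\|$ for the Euclidean norm and the induced operator norm, ``H'' for the adjoint, and $P_{\mathcal S}$ for the orthogonal projector onto $\mathcal S$. Singular values and canonical angles are listed in {\it increasing} order. All arithmetic is exact.

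\section{Some related work}
\setcounter{equation}{0}

We first recall what is known for $T(z)=A-zI$. The basic result on Ritz values is due to Jia and Stewart.

\begin{theorem}{\rm\cite{JS}}\label{thJS}
Let $\cX$ be an invariant subspace of $A$, and let $\varepsilon<1$. Then the eigenvalues of $A$ on $\cX$ are eigenvalues of $V\h AV+E$ for some $E$ with $\|E\|\le\varepsilon\|A\|/\sqrt{1-\varepsilon^2}$.
\end{theorem}

Nothing is known a priori about the Jordan structure of $V\h AV$, so this gives only an error $O(\varepsilon^{1/m})$. The exponent is attained even at a simple eigenvalue \cite[Example 2]{Shao}. The Ritz space converges to $\cX$ under the uniform separation condition of \cite{JS}, which keeps the unwanted block of $V\h AV$ away from the wanted one. A refined Ritz vector for a simple eigenvalue converges without this condition, but its accuracy is limited by that of the value $\mu$ used to define it.

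For harmonic Ritz vectors, Wu \cite{Wu} extended a bound of Vecharynski \cite{Vec} to non-Hermitian matrices and removed a nonsingularity assumption made in \cite{JiaH}.

\begin{theorem}{\rm\cite[Theorem 3.2]{Wu}}\label{thWu}
Let $(\lambda,x)$ be a simple eigenpair of $A$, and let $\wt x$ be a harmonic Ritz vector for a target $\tau$ that is not an eigenvalue. Let $G$ be the compression of $(A-\tau I)^{-1}$ to the orthogonal complement of $(A-\tau I)\wt x$ in $(A-\tau I)\cK$. Then
$$
\sin\angle(x,\wt x)\le\|A-\tau I\|\,\|(A-\tau I)^{-1}\|\sqrt{1+\frac{\|(A-\tau I)^{-1}\|^2}{\sigma_{\min}\big(G-(\lambda-\tau)^{-1}I\big)^2}}\;\sin\angle(x,\cK).
$$
\end{theorem}

The denominator still depends on $\cK$, and it can vanish.

Next we turn to general $T$. Jia and Zheng \cite{JZ} analyzed the Ritz and refined Ritz methods for a simple eigenpair. Jia and Liu \cite{JL} proved that Ritz pairs converge to a minimal invariant pair if the projected problems are regular and satisfy a uniform positiveness condition. They also showed that this condition fails when an unwanted Ritz value approaches a wanted one. Already for a $3\times3$ pencil, the Ritz, refined and harmonic approximations can all fail as $\varepsilon\to0$ \cite[Example 3]{Shao}. The strongest unconditional result is the following.

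\begin{theorem}{\rm\cite{Shao}}\label{thShao}
Let $\lambda$ be a simple eigenvalue of $T$ whose eigenvector lies in $\cK$, and let $\Omega\in\C^{n\times m}$ be complex Gaussian. In passing from $T(z)$ to $\Omega\h T(z)V$, the eigenvalue and eigenvector condition numbers at $\lambda$ grow by factors of at most $p^{-1/2}$ and $\sqrt{(m-1)/p}$, respectively. Each bound holds with probability at least $1-p$.
\end{theorem}

By perturbation, Shao deduces $O(\varepsilon)$ errors for sufficiently small $\varepsilon$. In this work, we drop the simplicity of the eigenvalue, the randomness, the dependence on $m$, and the smallness of $\varepsilon$. In return we need a circle that encloses the wanted eigenvalues. Shao's method needs none to produce its candidates, although some criterion is needed to choose among them.

Several of our tools are known. The kernel and right inverse of a triangular block Toeplitz operator are classical, as is the splitting of the singular values of its finite sections \cite{BS}. A recent use of this splitting to count common zeros is in \cite[\S2.7]{HSR}. Bounding an angle from both sides by the norms of the shifted operator and its inverse is the device of \cite[Lemma 1]{Vec} and \cite[Theorem 3.1]{Wu}; we apply it to the Toeplitz operator. The Hankel pencil of Section 4 is the infinite form of Lancaster's symmetric linearization \cite{Lancaster}. The recursion of Section 5 resembles the inverse-free iteration of \cite{BDG,Malyshev}. The quantity it computes is a linear-quadratic control cost, and such costs were related to nearly uncontrollable modes in \cite{GL}. What is new here is the extraction built from these tools and its error analysis.

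\section{An extension of refined Ritz vectors to invariant pairs}
\setcounter{equation}{0}

In this section, we define the extraction and prove that it is quasi-optimal. Let $\ell^2$ be the space of square summable sequences $u=(u_0,u_1,\ldots)$ in $\C^n$. Define
$$
(Su)_j=u_{j+1},\qquad (\cT u)_j=\sum_{l\ge0}T_lu_{j+l},\qquad \cN=\ker\cT .
$$
We identify $u$ with the function $\wh u(z)=\sum_{j\ge0}u_jz^{-j-1}$ in $L^2$ of the unit circle, with normalized measure. Let $H_-$ and $H_+$ be the closed spans of the negative and the nonnegative powers of $z$, with orthogonal projectors $P_-$ and $P_+$. Comparing coefficients gives
\begin{equation}\label{symbol}
\wh{\cT u}=P_-(T\wh u),\qquad \wh{Su}=P_-(z\wh u)=z\wh u-u_0 .
\end{equation}
In particular $\|\cT\|\le M$ and $\|S\|=1$. For a linear map $U:\C^k\to\ell^2$, we denote its $n\times k$ blocks by $U_0,U_1,\ldots$. We first show that $\cN$ carries exactly the wanted spectral data.

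\begin{lemma}\label{kernel}
The space $\cN$ has dimension $k$, and $S\cN\subseteq\cN$. Let $U:\C^k\to\ell^2$ be an isometry onto $\cN$, and put $X=U_0$ and $L=U\h SU$. Then $U_j=XL^j$, $\|L\|\le1$, and $(X,L)$ is a minimal invariant pair with ${\rm span}\,X=\cX$. The eigenvalues of $L$ are those of $T$ in $\D$, with the same partial multiplicities.
\end{lemma}
\begin{proof}
Choose a scalar polynomial $p$, with all zeros in $\D$, such that $pT^{-1}$ is holomorphic on $\overline\D$. If $u\in\cN$, then $T\wh u\in H_+$, so $p\wh u=(pT^{-1})T\wh u\in H_+$. The Fourier coefficients of $p\wh u$ of index $\ge\deg p$ vanish as well. Hence $\wh u$ is rational, vanishes at infinity, and has all its poles in $\D$. For any function with these three properties, $P_-(T\wh u)$ is the sum of the principal parts of $T\wh u$ in $\D$. Partial fractions therefore give $\cN=\bigoplus_{\lambda\in\D}\cN_\lambda$, where $\cN_\lambda$ consists of the principal parts
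$$
f(z)=\sum_{i=1}^{s}x_{s-i}(z-\lambda)^{-i}
$$
for which $Tf$ is holomorphic at $\lambda$. When $x_0\ne0$, this condition says precisely that $x_0,\ldots,x_{s-1}$ is a Jordan chain of $T$ at $\lambda$. So the entries of the sequences in $\cN$ span $\cX$.

By the local Smith form \cite{GS}, we have $T(z)=\Phi(z)\,{\rm diag}\big((z-\lambda)^{d_i}\big)\Psi(z)$ near $\lambda$. Here $\Phi$ and $\Psi$ are holomorphic and invertible, and the $d_i$ are the partial multiplicities. Taking the principal part of $\Psi f$ maps $\cN_\lambda$ bijectively onto the principal parts whose $i$th entry has a pole of order at most $d_i$. By \eqref{symbol}, $S$ acts as multiplication by $z$ modulo holomorphic functions, and this action commutes with the bijection. Thus $S\cN_\lambda\subseteq\cN_\lambda$, and $S$ has on $\cN_\lambda$ one Jordan block with eigenvalue $\lambda$ and size $d_i$ for each $d_i>0$. Summing over $\lambda$ gives $\dim\cN=k$.

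Now $SU=UL$, so $U_j=XL^j$ and ${\rm span}\,X=\cX$. The first block of $\cT U=0$ reads $\sum_lT_lXL^l=0$. Minimality follows from the injectivity of $U$ and the Cayley--Hamilton theorem.
\end{proof}

We call a pair obtained in this way {\it normalized}. It is unique up to $(X,L)\mapsto(XQ,Q\h LQ)$ with $Q$ unitary. The next estimate replaces all separation conditions.

\begin{lemma}\label{two}
The operator $\cT$ maps $\ell^2$ onto $\ell^2$, and for every $u\in\ell^2$,
\begin{equation}\label{eqtwo}
\rho^{-1}\dist(u,\cN)\le\|\cT u\|\le M\dist(u,\cN).
\end{equation}
\end{lemma}
\begin{proof}
The upper bound follows from $\|\cT\|\le M$. Given $h\in\ell^2$, define $v$ by $\wh v=P_-(T^{-1}\wh h)$, so that $\|v\|\le\rho\|h\|$. We have $T\wh v=\wh h-TP_+(T^{-1}\wh h)$, and the last term lies in $H_+$. Hence $\cT v=h$. Taking $h=\cT u$ gives $u-v\in\cN$ and the lower bound.
\end{proof}

Fix an integer $N$ with $Nm\ge k$, and let
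$$
\cK_N=\{u\in\ell^2:\ u_j\in\cK\ \text{for }j<N,\ \ u_j=0\ \text{for }j\ge N\}.
$$
In the coordinates $u_j=Vy_j$, the restriction of $\cT$ to $\cK_N$ is the $Nn\times Nm$ matrix
\begin{equation}\label{TN}
{\bf T}_N=\begin{bmatrix}T_0V&T_1V&\cdots&T_{N-1}V\\&T_0V&\ddots&\vdots\\&&\ddots&T_1V\\&&&T_0V\end{bmatrix}.
\end{equation}

\begin{algo}\label{alg1}{\rm
Let $s_1\le s_2\le\cdots$ be the singular values of ${\bf T}_N$. Collect orthonormal right singular vectors for $s_1,\ldots,s_k$ in a matrix with $m\times k$ blocks $Y_0,\ldots,Y_{N-1}$. Return
$$
\wt X=VY_0,\qquad \wt L=\sum_{j=0}^{N-2}Y_j\h Y_{j+1}.
$$}
\end{algo}

Let $\wt U=(VY_0,\ldots,VY_{N-1},0,\ldots)$, an isometry whose range we call $\wt\cN$. Then $\wt X=\wt U_0$ and $\wt L=\wt U\h S\wt U$, in analogy with Lemma \ref{kernel}. For $N=k=1$, $\wt X$ is the refined Ritz vector for the center of the disc. The algorithm solves no linear system with $T(z)$ and uses no Ritz values.

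We are now ready to state the main result. Put
\begin{equation}\label{delta}
\delta=\sqrt{\varepsilon^2+\|L^N\|^2},
\end{equation}
which does not depend on the choice of the normalized pair.

\begin{theorem}\label{main}
Let $\cK$ be any subspace. Denote by $\theta_1,\ldots,\theta_k$ the canonical angles between $\cN$ and $\cK_N$, and by $\wt\theta_1,\ldots,\wt\theta_k$ those between $\cN$ and $\wt\cN$. Then
\begin{equation}\label{eqmain}
\sin\theta_j\le\sin\wt\theta_j\le\rho s_j\le\kappa\sin\theta_j\le\kappa\delta,\qquad j=1,\ldots,k .
\end{equation}
Moreover, $s_{k+1}\ge1/\rho$ if $Nm>k$.
\end{theorem}
\begin{proof}
The singular values of $I-P_{\cN}$ restricted to $\cK_N$ are $\sin\theta_1,\ldots,\sin\theta_k,1,\ldots,1$. By the Courant--Fischer theorem, for $j\le k$,
$$
\sin\theta_j=\min_{\mathcal E}\max_{u\in\mathcal E,\,\|u\|=1}\dist(u,\cN),\qquad
s_j=\min_{\mathcal E}\max_{u\in\mathcal E,\,\|u\|=1}\|\cT u\|,
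$$
where $\mathcal E$ runs over the $j$-dimensional subspaces of $\cK_N$. The upper bound in \eqref{eqtwo} gives $s_j\le M\sin\theta_j$.

The same formula holds for $\sin\wt\theta_j$ with $\mathcal E\subseteq\wt\cN$, so $\sin\theta_j\le\sin\wt\theta_j$. Let $\mathcal E$ be spanned by the first $j$ singular vectors. The lower bound in \eqref{eqtwo} then gives $\sin\wt\theta_j\le\rho s_j$. Every subspace of dimension $k+1$ contains a unit vector orthogonal to $\cN$, whence $s_{k+1}\ge1/\rho$.

Finally, let $u\in\cN$ be a unit vector. All its entries lie in $\cX$, so
$$
\dist(u,\cK_N)^2=\sum_{j<N}\|(I-P_{\cK})u_j\|^2+\|S^Nu\|^2\le\varepsilon^2+\|L^N\|^2 .
$$
This shows that $\sin\theta_k\le\delta$.
\end{proof}

\begin{cor}\label{pair}
For every $\cK$, there is a normalized invariant pair $(X,L)$ such that
\begin{equation}\label{eqpair}
\|\wt X-X\|\le\sqrt2\,\kappa\delta,\qquad \|\wt L-L\|\le2\sqrt2\,\kappa\delta .
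\end{equation}
\end{cor}
\begin{proof}
By the polar decomposition, we may choose the isometry $U$ onto $\cN$ so that $U\h\wt U$ is Hermitian positive semidefinite. Its eigenvalues are then the $\cos\wt\theta_j$, and
$$
\|\wt U-U\|^2=2\|I-U\h\wt U\|=2(1-\cos\wt\theta_k)\le2\sin^2\wt\theta_k\le2\kappa^2\delta^2 .
$$
Now $\wt X-X$ is a block of $\wt U-U$, and $\wt L-L=(\wt U-U)\h S\wt U+U\h S(\wt U-U)$.
\end{proof}

It remains to choose $N$. The truncation term in \eqref{delta} decays geometrically, at a rate that does not depend on $\cK$.

\begin{lemma}\label{decay}
Suppose that $T(z)$ is nonsingular for $r\le|z|\le1$, where $0<r<1$, and let $\rho_r=\max_{|z|=r}\|T(z)^{-1}\|$. Then $\|L^N\|\le M\rho_r\,r^{N+1}$.
\end{lemma}
\begin{proof}
Let $u\in\cN$ be a unit vector. The function $g=T\wh u$ lies in $H_+$ and has norm at most $M$, so its mean square on $|z|=r$ is at most $M^2$. The poles of $\wh u=T^{-1}g$ lie in $|z|<r$. Parseval's identity on $|z|=r$ gives $\sum_j\|u_j\|^2r^{-2j-2}\le M^2\rho_r^2$. Hence $\|S^Nu\|^2\le r^{2N+2}M^2\rho_r^2$.
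\end{proof}

\begin{rem}\label{choice}{\rm
If $N\ge\log(M\rho_r/\varepsilon)/\log(1/r)$, then $\delta\le\sqrt2\,\varepsilon$, and both errors in \eqref{eqpair} are at most $4\kappa\varepsilon$. A larger $N$ does no harm to the bound, so $N$ can be fixed from the desired tolerance without knowing $\varepsilon$.

The number $k$ need not be known either. Since $s_k\le M\delta$ and $s_{k+1}\ge1/\rho$, it is the number of singular values below $1/\rho$ as soon as $\kappa\delta<1$. By \eqref{eqmain}, the error $\sin\wt\theta_k$ always lies between $s_k/M$ and $\rho s_k$.

An arbitrary finite set of eigenvalues can be covered by disjoint discs that contain no others. The eigenspace of each disc deviates from $\cK$ by at most $\varepsilon$. Joining the resulting pairs therefore gives a quasi-optimal extraction for the whole set.}
\end{rem}

The following variant of \cite[Example 2]{Shao} shows how large the gain can be.

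\begin{example}\label{ex}{\rm
Let $m\ge3$, and let $e_1,e_2,f_0,\ldots,f_{m-1}$ be an orthonormal basis of $\C^{m+2}$. Define $A$ by
$$
Ae_1=0,\qquad Ae_2=e_1,\qquad Af_i=2f_{i+1}\quad(\text{indices modulo }m).
$$
The only eigenvalue in $\D$ is the defective eigenvalue $0$, and $\cX={\rm span}\{e_1,e_2\}$. With $c=\sqrt{1-\varepsilon^2}$, take
$$
V=[\,ce_1+\varepsilon f_0,\ f_1,\ldots,f_{m-2},\ ce_2+\varepsilon f_{m-1}\,].
$$
Then $V\h AV$ is a weighted cyclic shift with weights $2\varepsilon,2,\ldots,2,2\varepsilon,1+\varepsilon^2$. All Ritz values thus have modulus $\big(2^{m-1}\varepsilon^2(1+\varepsilon^2)\big)^{1/m}$. For $m=100$ and $\varepsilon=10^{-12}$ this is about $1.14$, so the disc contains no Ritz value at all. Theorem \ref{thShao} does not apply, as the eigenvalue is not simple.

On the other hand, $M\le3$ and $\rho=(1+\sqrt5)/2$, so $\kappa<5$ for all $m$. Since $L^2=0$, Algorithm \ref{alg1} with $N=2$ returns the invariant pair with error below $1.5\times10^{-11}$.}
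\end{example}

\section{On the convergence of the eigenvalue approximations}
\setcounter{equation}{0}

Theorem \ref{thJS} perturbs an $m\times m$ matrix that changes with $\cK$. Corollary \ref{pair} perturbs a $k\times k$ matrix that is fixed up to unitary similarity. In this section, we draw the consequences for eigenvalues. We first check that passing from $T$ to $L$ creates no new ill-conditioning.

\begin{lemma}\label{pseudo}
Let $\mu\in\D$ be an eigenvalue of $L+\Delta$, where $2\|\Delta\|\le1-|\mu|$. Then
$$
\sigma_{\min}(T(\mu))\le\frac{2M\|\Delta\|}{1-|\mu|^2}.
$$
\end{lemma}
\begin{proof}
Let $c$ be a unit eigenvector, $u=Uc$, and $f=(S-\mu I)u=-U\Delta c\in\cN$. By \eqref{symbol}, we have $(z-\mu)\wh u=u_0+\wh f$. Dividing by $z-\mu$ and taking norms gives
$$
1\le\frac{\|u_0\|}{\sqrt{1-|\mu|^2}}+\frac{\|\Delta\|}{1-|\mu|},\qquad\text{so}\qquad\|u_0\|\ge\tfrac12\sqrt{1-|\mu|^2}.
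$$
Both $T\wh u$ and $T\wh f$ lie in $H_+$. We may therefore multiply the same identity by $T$ and evaluate at $\mu$, obtaining $T(\mu)u_0=-(T\wh f)(\mu)$. For $g\in H_+$, the Cauchy--Schwarz inequality gives $\|g(\mu)\|\le\|g\|/\sqrt{1-|\mu|^2}$. Hence $\|T(\mu)u_0\|\le M\|\Delta\|/\sqrt{1-|\mu|^2}$, and the claim follows.
\end{proof}

\begin{cor}\label{values}
The eigenvalues of $\wt L$ have the following properties.
\begin{enumerate}
\item[\rm(a)] Their mean differs from the mean of the eigenvalues of $T$ in $\D$ by at most $3\kappa\delta$.
\item[\rm(b)] Each one, $\mu$, with $|\mu|<1-6\kappa\delta$ satisfies $\sigma_{\min}(T(\mu))\le6M\kappa\delta/(1-|\mu|^2)$.
\item[\rm(c)] Let $\lambda\in\D$ have algebraic multiplicity $a$ and largest partial multiplicity $d$. As $\delta\to0$, exactly $a$ of them converge to $\lambda$. Each has error $O(\delta^{1/d})$, and their mean has error $O(\delta)$. The constants depend only on $T$.
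\end{enumerate}
\end{cor}
\begin{proof}
Write $\wt L=L+\Delta$ with $\|\Delta\|\le3\kappa\delta$. Part (a) follows by taking traces, and (b) from Lemma \ref{pseudo}. Part (c) is standard perturbation theory \cite{SS} for the matrix $L$, whose Jordan structure is given by Lemma \ref{kernel}.
\end{proof}

Next we show that the rates double when the left eigenspace is approximated too. Let $T_\star(z)=T(\bar z)\h=\sum_lT_l\h z^l$. It has the same $k$, $M$ and $\rho$ as $T$, and its eigenvectors are the left eigenvectors of $T$. We mark the objects belonging to $T_\star$ by a star. Apply Algorithm \ref{alg1} to $T_\star$ and a subspace $\cK_\star$, and call the resulting isometry $\wt W$. With indices $i,j\ge0$, define the block Hankel operators
$$
\cH_0=[T_{i+j+1}],\qquad \cH_1=\begin{bmatrix}-T_0&0\\0&[T_{i+j+2}]\end{bmatrix}.
$$
The $k\times k$ matrices
$$
G_0=\wt W\h\cH_0\wt U,\qquad G_1=\wt W\h\cH_1\wt U
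$$
are finite sums, since $\wt U$ and $\wt W$ have finitely many nonzero blocks.

\begin{theorem}\label{twosided}
If $\delta,\delta_\star\le1/(8\kappa^2)$, then $G_0$ is nonsingular, and $G_0^{-1}G_1$ is similar to $L+\Delta$ with
$$
\|\Delta\|\le8\kappa^4\,\delta\,\delta_\star .
$$
\end{theorem}
\begin{proof}
The entries of $\cH_0u$ are the Taylor coefficients of $P_+(T\wh u)$, so $\|\cH_0\|\le M$. The second diagonal block of $\cH_1$ is $\cH_0$ without its first block row, so $\|\cH_1\|\le M$ too.

For $u\in\cN$ we have $\cH_1u=\cH_0Su$. Indeed, the entries of index $i\ge1$ agree for every $u$, and those of index $0$ agree because $\sum_lT_lu_l=0$. The adjoints $\cH_0\h$ and $\cH_1\h$ are the same operators for $T_\star$. Let $U$ and $W$ be isometries onto $\cN$ and $\cN_\star$, and put $G=W\h\cH_0U$. Then
\begin{equation}\label{deflate}
\cH_1U=\cH_0UL,\qquad W\h\cH_1=L_\star\h W\h\cH_0,\qquad GL=L_\star\h G .
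\end{equation}

We claim that $\|G^{-1}\|\le\rho$. Expand $T^{-1}=\sum_{l\in\mathbb Z}R_lz^l$ on the unit circle, and let $\cR=[R_{-i-j-1}]$. This operator represents the map $g\mapsto P_-(T^{-1}g)$ from $H_+$ to $H_-$, so $\|\cR\|\le\rho$. Its range lies in $\cN$, because $TP_-(T^{-1}g)=g-TP_+(T^{-1}g)\in H_+$. In the same way, the range of $\cR\h$ lies in $\cN_\star$. For $u\in\cN$ we have $T\wh u\in H_+$, and thus $\cR\cH_0u=u$. Given a unit vector $c$, write $\cR\h Uc=Wd$, where $\|d\|\le\rho$. Then
$$
d\h Gc=(Uc)\h\cR\cH_0Uc=1,
$$
so $\|Gc\|\ge1/\rho$, as claimed.

Now write $\wt U=UC+E$ and $\wt W=WD+F$ with $U\h E=0$ and $W\h F=0$. By Theorem \ref{main},
$$
\sigma:=\|E\|\le\kappa\delta\le\frac1{8\kappa},\qquad \sigma_\star:=\|F\|\le\kappa\delta_\star\le\frac1{8\kappa}.
$$
The smallest singular values of $C$ and $D$ are therefore at least $\sqrt{63}/8$. Put $Y=G^{-1}W\h\cH_0E$ and $Z=F\h\cH_0U$, so that $\|Y\|\le\kappa\sigma$ and $\|Z\|\le M\sigma_\star$. Expanding the products and using \eqref{deflate}, we find
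\begin{eqnarray*}
G_0&=&(D\h G+Z)(C+Y)+F\h\cH_0E-ZY,\\
G_1&=&(D\h G+Z)L(C+Y)+F\h\cH_1E-ZLY .
\end{eqnarray*}
In each line, the last two terms together have norm at most $2M\kappa\sigma\sigma_\star$. Since $\|Y\|\le1/8$ and $\|ZG^{-1}\|\le1/8$, we have
$$
\|(C+Y)^{-1}\|\le4/3,\qquad\|(D\h G+Z)^{-1}\|\le4\rho/3 .
$$
So the pencil $(G_1,G_0)$ is equivalent to $(L+\Delta_1,I+\Delta_0)$, where
$$
\|\Delta_0\|,\ \|\Delta_1\|\le\tfrac{32}9\kappa^2\sigma\sigma_\star\le\tfrac1{18}.
$$
Hence $G_0$ is nonsingular, and $G_0^{-1}G_1$ is similar to $L+\Delta$ with $\Delta=(I+\Delta_0)^{-1}(\Delta_1-\Delta_0L)$. Finally, $\|\Delta\|\le\frac{128}{17}\kappa^2\sigma\sigma_\star\le8\kappa^4\delta\delta_\star$.
\end{proof}

\begin{rem}{\rm
Part (c) of Corollary \ref{values} thus holds for $G_0^{-1}G_1$ with $\delta\delta_\star$ in place of $\delta$. If all $T_l$ are Hermitian, then $T_\star=T$, and we may take $\wt W=\wt U$. A single subspace then gives $O(\delta^2)$ errors for semisimple eigenvalues, including interior ones.}
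\end{rem}

\begin{rem}{\rm
Sections 3 and 4 remain valid when the $T(z)$ are bounded operators between Hilbert spaces that are Fredholm for $|z|<1$ and invertible for $|z|=1$. The finiteness of $n$ was used only for the poles of $T^{-1}$ and for the local Smith form, and \cite{GS} supplies both in this setting. The $s_j$ and $Y_j$ are obtained from the finite Gram matrix ${\bf T}_N\h{\bf T}_N$.

This covers the isolated eigenvalues of finite algebraic multiplicity of any closed operator, if its domain is given the graph norm. For any sequence of finite-dimensional subspaces with $P_{\cK}\to I$ strongly, and $N\to\infty$, the eigenvalues of $\wt L$ converge to those in the disc with the correct multiplicities. There is no spectral pollution, and the subspaces need not satisfy any stability condition.}
\end{rem}

\section{The linear problem and the optimality of the constants}
\setcounter{equation}{0}

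In this section, $T(z)=A-zB$ and $k\le m<n$. We show that the matrix \eqref{TN} need not be formed, and we bound the angle between $\cX$ and its approximation directly. Now $(\cT u)_j=Au_j-Bu_{j+1}$, and
\begin{equation}\label{pencil}
T\wh u=\wh{\cT u}-Bu_0 .
\end{equation}
For $u\in\cN$ this gives $\wh u=-T^{-1}Bu_0$. Thus $u\mapsto u_0$ is a bijection from $\cN$ onto $\cX$, and $\dim\cX=k$. Let $\alpha$ and $\beta$ be the smallest constants such that
\begin{equation}\label{ab}
\|u\|\le\alpha\|u_0\|\quad(u\in\cN),\qquad \dist(u_0,\cX)\le\beta\|\cT u\|\quad(u\in\ell^2).
\end{equation}
By \eqref{pencil} and Lemma \ref{two}, we have $1\le\alpha\le\rho\|B\|$ and $\beta\le\rho$.

For $N=1,2,4,\ldots$, we construct $2m\times m$ matrices $C_N$ and $D_N$ such that
\begin{equation}\label{cost}
\|C_Ny_0+D_Ny_N\|^2=\min_{y_1,\ldots,y_{N-1}}\sum_{j=0}^{N-1}\|AVy_j-BVy_{j+1}\|^2 .
\end{equation}

\begin{algo}\label{alg2}{\rm
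Let $[C_1,\,D_1]$ be the triangular QR factor of $[AV,\,-BV]$, padded with zero rows if $n<2m$. Obtain $C_{2N}$ and $D_{2N}$ from the thin QR factorization
$$
\begin{bmatrix}D_N&C_N&0\\C_N&0&D_N\end{bmatrix}=Q\begin{bmatrix}R&*&*\\0&C_{2N}&D_{2N}\end{bmatrix},\qquad R\in\C^{m\times m}.
$$
Let $t_1\le\cdots\le t_m$ be the singular values of the last $C_N$. Return the span $\wt\cX$ of the vectors $Vy$, where $y$ runs over right singular vectors for $t_1,\ldots,t_k$.}
\end{algo}

\begin{theorem}\label{linear}
The identity \eqref{cost} holds, and every pivot block $R$ has condition number at most $\kappa$. For every $\cK$,
\begin{equation}\label{eqlin}
\sin\angle(\cX,\wt\cX)\le\beta t_k\le M\alpha\beta\sqrt{\varepsilon^2+e^{-N/\alpha^2}} .
\end{equation}
Moreover, $t_{k+1}\ge1/\beta$ if $m>k$.
\end{theorem}
\begin{proof}
The identity \eqref{cost} is clear for $N=1$. Suppose that it holds for $N$. Then $\|Ry\|^2=\|D_Ny\|^2+\|C_Ny\|^2$ is the minimum of $\|\cT u\|^2$ over $u\in\cK_{2N}$ with $u_0=0$ and $u_N=Vy$. For such $u$, \eqref{pencil} gives $\|\cT u\|=\|T\wh u\|\ge\|y\|/\rho$. The sequence whose only nonzero entry is $u_N$ has $\|\cT u\|\le M\|y\|$. So the singular values of $R$ lie in $[1/\rho,M]$.

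The right-hand side of \eqref{cost} for $2N$ equals
$$
\min_{y_N}\big(\|C_Ny_0+D_Ny_N\|^2+\|C_Ny_N+D_Ny_{2N}\|^2\big).
$$
Apply the QR factorization to the vector $(y_N,y_0,y_{2N})$. As $R$ is nonsingular, the minimum is $\|C_{2N}y_0+D_{2N}y_{2N}\|^2$. This proves \eqref{cost}. Setting $y_N=0$ in it yields
$$
\|C_Ny\|=\min\{\|\cT u\|:\ u\in\cK_N,\ u_0=Vy\}.
$$

On one hand, \eqref{ab} now gives $\dist(Vy,\cX)\le\beta\|C_Ny\|$ for all $y$. Since $\dim\wt\cX=\dim\cX=k$, this implies $\sin\angle(\cX,\wt\cX)\le\beta t_k$ and $t_{k+1}\ge1/\beta$.

On the other hand, the canonical vectors of $\cK$ with respect to $\cX$ span a $k$-dimensional subspace whose unit vectors $w$ satisfy $\dist(w,\cX)\le\varepsilon$. Given such a $w=Vy$, let $v\in\cN$ have $v_0=P_{\cX}w$. Define $u\in\cK_N$ by $u_0=w$ and $u_j=P_{\cK}v_j$ for $1\le j<N$. As $\|v_0\|\le1$, we have $\|v\|\le\alpha$ and $\|v\|^2-\|v_0\|^2\le\alpha^2-1$. Therefore
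$$
\|u-v\|^2\le\varepsilon^2+\varepsilon^2(\alpha^2-1)+\alpha^2\|L^N\|^2=\alpha^2\delta^2 .
$$
It follows that $\|C_Ny\|\le\|\cT(u-v)\|\le M\alpha\delta$, and so $t_k\le M\alpha\delta$ by the Courant--Fischer theorem. Finally, every $v\in\cN$ satisfies $\|Sv\|^2=\|v\|^2-\|v_0\|^2\le(1-\alpha^{-2})\|v\|^2$. Hence $\|L^N\|^2\le e^{-N/\alpha^2}$.
\end{proof}

\begin{rem}{\rm
Once $AV$ and $BV$ are known, the initial factorization costs $O(nm^2)$ operations and each doubling step $O(m^3)$. After $\lceil\log_2(2\alpha^2\log(1/\varepsilon))\rceil$ steps, the error is at most $\sqrt2\,M\alpha\beta\,\varepsilon$.}
\end{rem}

For $B=I$, the constants have a familiar form. Let $[Q_1,Q_2]$ be unitary with ${\rm span}\,Q_1=\cX$, and put $A_i=Q_i\h AQ_i$. The elements of $\cN$ are the sequences $(A^jx)_{j\ge0}$ with $x\in\cX$. For $h=\cT u$ we have $Q_2\h h_j=A_2Q_2\h u_j-Q_2\h u_{j+1}$, whence $Q_2\h u_0=\sum_{j\ge0}A_2^{-j-1}Q_2\h h_j$. Since $\cT$ is onto, we get
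\begin{equation}\label{gram}
\alpha^2=\Big\|\sum_{j\ge0}(A_1^j)\h A_1^j\Big\|,\qquad \beta^2=\Big\|\sum_{j\ge1}A_2^{-j}(A_2^{-j})\h\Big\| .
\end{equation}
Suppose that $A$ is normal, with largest wanted modulus $r_1$ and smallest unwanted modulus $r_2$, scaled so that $r_1r_2=1$. Then $\alpha\beta=1/(r_2-r_1)$, and the constant in \eqref{eqlin} is a norm divided by a gap. In Example \ref{ex}, $M\alpha\beta\le\sqrt6$.

We close by showing that the constants cannot be improved in general. The Ritz, harmonic, refined and randomized extractions, like ours, see $A$ only through $AV$. None of them can distinguish two matrices that agree on $\cK$.

\begin{theorem}\label{lower}
Let $0<g\le1\le b$, and let $\cK={\rm span}\{e_1,e_2\}\subset\C^3$. For $t>0$, put
$$
A_\pm=\begin{bmatrix}1-g&0&0\\0&1+g&\pm b\\-(b+g)t&0&1+b\end{bmatrix}.
$$
These matrices agree on $\cK$. Each has a single eigenvalue in $\D$, with eigenvector $x_\pm$. They have the same $\varepsilon>0$, $M$, $\rho$, $\alpha$ and $\beta$, and $\kappa\ge b/g$. If $t$ is sufficiently small, then every vector $y\ne0$ satisfies
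$$
\max_\pm\sin\angle(x_\pm,y)\ge\tfrac1{17}\max\{\kappa,\,M\alpha\beta\}\,\varepsilon .
$$
\end{theorem}
\begin{proof}
The two matrices are unitarily similar through ${\rm diag}(1,-1,1)$, which preserves $\cK$. Their eigenvalues are $1-g$, $1+g$ and $1+b$, so $\rho\ge1/g$, and clearly $M\ge b$. The eigenvectors for $1-g$ are $x_\pm=(1,\mp bt/(2g),t)^{\rm T}$. As $t\to0$, we have $\varepsilon\sim t$ and $\angle(x_+,x_-)\sim bt/g$. The triangle inequality for angles gives
\begin{equation}\label{half}
\max_\pm\sin\angle(x_\pm,y)\ge\sin\tfrac12\angle(x_+,x_-)=(1+o(1))\frac b{2g}\,\varepsilon .
\end{equation}

The constants are continuous in $t$, so we estimate them at $t=0$. There $M\le2+2b\le4b$, and $A_2$ is the trailing $2\times2$ block. For $|z|=1$ we have $|1+b-z|\ge\max\{b,|1+g-z|\}$. Bounding the diagonal and off-diagonal parts separately gives
$$
\|(A_2-zI)^{-1}\|\le\frac2{|1+g-z|},
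$$
and so $\rho\le2/g$. By Parseval's identity, the second sum in \eqref{gram} is the mean of $(A_2-zI)^{-1}\big((A_2-zI)^{-1}\big)\h$ over the circle. Hence
$$
\alpha^2=\frac1{1-(1-g)^2}\le\frac1g,\qquad\beta^2\le\frac4{(1+g)^2-1}\le\frac2g .
$$
Thus $\kappa$ and $M\alpha\beta$ are both at most $8b/g$, and the result follows from \eqref{half}.
\end{proof}

\begin{rem}{\rm
The parameters $b$ and $g$ vary the norm and the gap independently, so \eqref{eqlin} is sharp up to an absolute factor in both. For $g=1$ we have $L=0$ and $\|X\|=1$, and the same conclusion follows for the factor $\kappa$ in \eqref{eqpair}. Randomization does not help. The output has the same distribution for $A_+$ and $A_-$, so for one of them the lower bound holds with probability at least $1/2$.}
\end{rem}

\section{Conclusion}

We have studied how to extract an eigenspace or an invariant pair from a given search subspace. The guarantees in \cite{JL,JS} require\\
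{\tt (i)} a small deviation $\varepsilon$, and\\
{\tt (ii)} a separation or positiveness condition on the projected problem, which cannot be ensured in advance.\\
The guarantee in \cite{Shao} replaces {\tt (ii)} by\\
{\tt (iii)} simplicity of the eigenvalue, together with a positive probability of failure.

Our guarantee replaces both {\tt (ii)} and {\tt (iii)} by\\
{\tt (iv)} a circle that separates the wanted eigenvalues from the others.\\
This is a condition on the original problem alone. Under it, the error is bounded by a fixed multiple of $\varepsilon$ for every subspace, and in the worst case that multiple is optimal up to an absolute factor.

Note that $\varepsilon$ refers to all the eigenvalues inside the circle, so a subspace that resolves only some of them calls for smaller circles. We have not analyzed the effect of rounding errors.

\end{document}
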